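\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{step}{Step}

\def\bfe{\mathbf{e}}
\def\bfh{\mathbf{h}}
\def\bfv{\mathbf{v}}
\def\bfw{\mathbf{w}}
\def\bfy{\mathbf{y}}
\def\bfz{\mathbf{z}}
\def\bzero{\mathbf{0}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\Qq{\mathbb{Q}}
\def\Rr{\mathbb{R}}
\def\Tt{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\MMM{\mathcal{M}}
\def\GGGG{\mathscr{G}}
\def\RRRR{\mathscr{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of uniformity]{A short proof of uniformity\\ in cube-covering systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Chen and Yang proved that geodesic flow in an $n$-cube $3$-manifold with locally repeated barriers is equidistributed in almost every direction.
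We give a short proof, based on one counting inequality for a pair of nearby orbits and one application of Fubini's theorem.
No Fourier analysis is involved.
The argument also covers barriers with rectifiable boundaries and, when all the barriers are identical, arbitrary Borel barriers.
\end{abstract}

\maketitle

\section{The Veech $2$-circle problem in three dimensions}\label{sec1}

In the $2$-circle problem of Veech~\cite{veech69}, a point moves by an irrational rotation on one of two circles, and changes circle on each visit to a given interval.
Beck, Chen and Yang~\cite{BCY} replace the two circles by $n$ copies of the torus $\Tt^2=\Rr^2/\Zz^2$, and the interval by a union of polygons.
In continuous time, their system is the following.

Put $n\ge2$ unit cubes in a row along the $x$-axis, and read $x$ modulo $n$ and $(y,z)$ modulo~$1$.
The cubes are separated by the faces $U_i=\{i\}\times\Tt^2$, where $i\in\Zz_n=\Zz/n\Zz$.
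Color each point of each face red (barrier) or green (gate), the two parts being Borel sets.
A particle travels with constant velocity $\bfv=(1,\alpha_1,\alpha_2)$ and passes through green points.
On arrival at a red point, it jumps in the direction $(-1,0,0)$ to the next red point, and carries on from there.
We call this system an \emph{$n$-cube $3$-manifold with barriers}, denoted by~$\MMM$, and the path of the particle a \emph{geodesic}.
A half-infinite geodesic is \emph{equidistributed} if the proportion of time that it spends in any rectangular box tends to the volume of the box divided by~$n$.

Call a coloring \emph{polygonal} if both its parts are finite unions of polygons.
The simplest case is that of identical faces, treated in \cite[Theorem~1]{BCY}.

\begin{theorem}\label{thm1}
Suppose that all the faces $U_i$ of $\MMM$ carry the same polygonal coloring, with green part of positive area.
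Then for almost every $(\alpha_1,\alpha_2)\in\Rr^2$, every half-infinite geodesic with direction $(1,\alpha_1,\alpha_2)$ is equidistributed in~$\MMM$.
\end{theorem}

A result on billiards in a box with barriers is deduced from this by unfolding in \cite[Theorem~3]{BCY}.
Examples in \cite[Section~1]{BCY} show that the exceptional directions may include \emph{Kronecker} directions, those for which $1,\alpha_1,\alpha_2$ are linearly independent over~$\Qq$.

Now let the colorings differ.
Write $\GGGG\subset\Tt^2$ for the set of positions that are green on every face, and $\RRRR\subset\Tt^2$ for the set of those that are red on every face.
A \emph{local repetition color-split neighborhood} consists of two open rectangles, however small, that lie on opposite sides of a common edge, one in $\GGGG$ and the other in~$\RRRR$.
Our purpose is to give a short proof of the main result \cite[Theorem~4]{BCY}, in the following form.

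\begin{theorem}\label{thm2}
Suppose that each face $U_i$ of $\MMM$ carries a polygonal coloring, and that there is a local repetition color-split neighborhood.
Then for almost every $(\alpha_1,\alpha_2)\in\Rr^2$, every half-infinite geodesic with direction $(1,\alpha_1,\alpha_2)$ is equidistributed in~$\MMM$.
\end{theorem}

The theorems in \cite{BCY} are stated for almost every starting point, and the extension to unique ergodicity is indicated at the end of the proof there.
A reader who regards the edges of the barriers as singular should omit the geodesics that hit them; in each direction, their starting points form a null set.
We do not need the Restriction on Red Coloring of~\cite{BCY}, which only excludes jumps from a red point to itself.

The proof in \cite{BCY} uses the splitting method, introduced by the same authors in~\cite{BCY2}.
It follows a square of side $1/N$ for $N^2$ steps, and requires a density lemma, a count of short split-free chains, a bound on clustering, and a lower bound for the number of visits to a thin strip.
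This last bound comes from a long calculation with Poisson summation, and curved barriers need a second such calculation with oscillatory integrals.
Related extensions of rotations of $\Tt^2$ are studied by Chevallier and Conze~\cite{CC} under diophantine hypotheses.

From \cite{BCY} we keep the discretization, the constancy of the multiplicity of an invariant set, and the idea that an isolated color-split should contradict non-ergodicity.
However, we follow only two points, at distance about $\eps/N$, for only $N$ steps, and we look at the invariant set only at the beginning and at the end.
The four estimates are then replaced by the inequality \eqref{eq3.3} and the identity \eqref{eq3.5}.
No result of \cite{BCY} or \cite{BCY2} is assumed.

The individual devices are classical.
Continuity of translation has long been used to rule out measurable solutions of cocycle equations; see \cite{rychlik,veech69}.
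Nearby orbits separated by a discontinuity occur in work on Ratner's property, for instance~\cite{FL}.
The inequality \eqref{eq3.3} is of Bonferroni type, and \eqref{eq3.5} expresses the pairwise independence of the terms of a random arithmetic progression.
The passage to every starting point is a version of an argument of Furstenberg~\cite{furstenberg}.

We prove Theorem~\ref{thm2} in Sections \ref{sec2}--\ref{sec4}.
Section~\ref{sec5} deals with more general barriers, and includes Theorem~\ref{thm1} as a special case.

\section{Preparation for the proof of Theorem~\ref{thm2}}\label{sec2}

Let $X=\Zz_n\times\Tt^2$ be the union of the faces.
We write $\lambda$ for area on~$\Tt^2$, and $\mu$ for area on $X$ normalized so that $\mu(X)=1$.
Let $\RRRR_i\subset\Tt^2$ be the set of red positions on~$U_i$, and let
\[
I(\bfy)=\{i\in\Zz_n:\bfy\in\RRRR_i\}.
\]

A particle that leaves $U_i$ and arrives at $U_{i+1}$ in position $\bfy$ continues from the face with index $\sigma_\bfy(i)$, defined as follows.
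If $i+1\notin I(\bfy)$, then $\sigma_\bfy(i)=i+1$.
Otherwise $\sigma_\bfy(i)$ is the first element of $I(\bfy)$ in the list $i,i-1,\ldots,i+1-n$.
Thus $\sigma_\bfy$ is the shift $i\mapsto i+1$ followed by a cyclic permutation of $I(\bfy)$, and so is a permutation of~$\Zz_n$.
In particular,
\begin{equation}\label{eq2.1}
\sigma_\bfy(i)=i+1\quad\mbox{if $\bfy\in\GGGG$},
\qquad
\sigma_\bfy(i)=i\quad\mbox{if $\bfy\in\RRRR$}.
\end{equation}

Write $\bfv=(1,\bfv_0)$.
Successive departures from the faces are related by the map
\[
T:X\to X,
\qquad
T(i,\bfy)=(\sigma_{\bfy+\bfv_0}(i),\bfy+\bfv_0).
\]
This is a bijection that preserves~$\mu$.
It depends only on $\bfv_0$ modulo~$\Zz^2$, so in studying $T$ we may take $\bfv_0\in\Tt^2$.
Recall that $T$ is \emph{ergodic} if every Borel set $S_0$ with $T(S_0)=S_0$ has measure $0$ or~$1$.

\begin{remark}
Besides basic measure theory, we use three standard facts.

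(i) \emph{The Kronecker--Weyl theorem}.
If $\bfv$ is a Kronecker direction, then translation by $\bfv_0$ on $\Tt^2$ is ergodic, and all its orbits are equidistributed.
Almost every $\bfv_0$ gives a Kronecker direction.

(ii) \emph{Continuity of translation}.
If $\varphi$ is a Borel map from $\Tt^2$ to a finite set, then
\begin{equation}\label{eq2.2}
\lambda(\{\bfy:\varphi(\bfy)\ne\varphi(\bfy+\bfh)\})\to0
\quad\mbox{as $\bfh\to\bzero$}.
\end{equation}
This is continuity of translation in~$L^1$, applied to the characteristic functions of the level sets of~$\varphi$.

(iii) \emph{Birkhoff's theorem}.
If $T$ is ergodic and $f\in L^1(\mu)$, then for almost every $P\in X$,
\begin{equation}\label{eq2.3}
\lim_{N\to\infty}\frac{1}{N}\sum_{j=0}^{N-1}f(T^jP)=\int_Xf\,\dd\mu.
\end{equation}
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

Call $\bfv_0\in\Tt^2$ \emph{bad} if $(1,\bfv_0)$ is a Kronecker direction and $T$ is not ergodic.
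Steps 1--4 show that the bad vectors form a null set.

\begin{step}
For $\bfh\in\Rr^2$, consider the sets
\[
D(\bfh)=\{\bfy:\sigma_\bfy\ne\sigma_{\bfy+\bfh}\}
\quad\mbox{and}\quad
B(\bfh)=\{\bfy:\bfy\in\GGGG,\ \bfy+\bfh\in\RRRR\}.
\]
The first records all the splits of the pair $\bfy,\bfy+\bfh$, and the second those that we can exploit.
Neither depends on~$\bfv_0$, and $B(\bfh)\subset D(\bfh)$ by \eqref{eq2.1}.
For suitable~$\bfh$, both sets have area of order~$|\bfh|$.
This gives the following lemma, checked in Section~\ref{sec4}.

\begin{lemma}\label{lem31}
There exist a constant $c>0$ and a sequence $\bfh_m\to\bzero$ such that
\begin{equation}\label{eq3.1}
\lambda(B(\bfh_m))\ge c\,\lambda(D(\bfh_m))>0
\quad\mbox{for every $m$}.
\end{equation}
\end{lemma}
\end{step}

\begin{step}
Let $\bfv_0$ be bad, and choose a Borel set $S_0\subset X$ with $T(S_0)=S_0$ and $0<\mu(S_0)<1$.
Its fibers $S(\bfy)=\{i\in\Zz_n:(i,\bfy)\in S_0\}$ satisfy
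\begin{equation}\label{eq3.2}
S(\bfy+\bfv_0)=\sigma_{\bfy+\bfv_0}(S(\bfy)).
\end{equation}
The cardinality $|S(\bfy)|$ is therefore invariant under translation by~$\bfv_0$, and so equals the constant $n\mu(S_0)$ almost everywhere.
Hence $0<|S(\bfy)|<n$ for almost every~$\bfy$.
Put
\[
\Delta(\bfh)=\{\bfy:S(\bfy)\ne S(\bfy+\bfh)\}.
\]

Fix $\bfh$ and a positive integer~$N$.
Suppose that $0<|S(\bfy)|<n$, that $\bfy+k\bfv_0\in D(\bfh)$ for exactly one $k\in\{1,\ldots,N\}$, and that this point lies in $B(\bfh)$.
We claim that
\[
\bfy\in\Delta(\bfh)
\quad\mbox{or}\quad
\bfy+N\bfv_0\in\Delta(\bfh).
\]

To see this, write $J_j=S(\bfy+j\bfv_0)$ and $J'_j=S(\bfy+\bfh+j\bfv_0)$, and assume that $J_0=J'_0$.
By \eqref{eq3.2}, at each of the steps $1,\ldots,N$ other than the $k$-th, the same permutation is applied to both sets.
Thus $J_{k-1}=J'_{k-1}$, and \eqref{eq2.1} gives
\[
J_k=J_{k-1}+1
\quad\mbox{and}\quad
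J'_k=J_{k-1}.
\]
These sets differ, since no non-empty proper subset of $\Zz_n$ is invariant under addition of~$1$.
The remaining permutations keep them different.
Hence $J_N\ne J'_N$, as claimed.
\end{step}

\begin{step}
Let $p(\bfy)$ and $q(\bfy)$ be the numbers of $j\in\{1,\ldots,N\}$ for which $\bfy+j\bfv_0$ lies in $B(\bfh)$ and in $D(\bfh)$ respectively, so that $p\le q$.
If $\bfv_0$ is bad, then for almost every~$\bfy$,
\begin{equation}\label{eq3.3}
p(\bfy)-q(\bfy)(q(\bfy)-1)\le\chi_{\Delta(\bfh)}(\bfy)+\chi_{\Delta(\bfh)}(\bfy+N\bfv_0),
\end{equation}
where $\chi$ denotes a characteristic function.
Indeed, the left side is positive only when $p(\bfy)=q(\bfy)=1$.
It then equals~$1$, and Step~2 applies.

For every $\bfv_0\in\Tt^2$, bad or not, define
\[
\Phi(\bfv_0;\bfh,N)=\int_{\Tt^2}q(\bfy)(q(\bfy)-1)\,\dd\bfy\ge0.
\]
Integrating \eqref{eq3.3} over~$\bfy$, we obtain
\begin{equation}\label{eq3.4}
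\Phi(\bfv_0;\bfh,N)\ge N\lambda(B(\bfh))-2\lambda(\Delta(\bfh))
\quad\mbox{if $\bfv_0$ is bad}.
\end{equation}
\end{step}

\begin{step}
We now average over all~$\bfv_0$.
Write $D=D(\bfh)$.
The product $q(\bfy)(q(\bfy)-1)$ counts the ordered pairs $j\ne k$ in $\{1,\ldots,N\}$ for which $\bfy+j\bfv_0$ and $\bfy+k\bfv_0$ both lie in~$D$.
Multiplication by the non-zero integer $k-j$ preserves~$\lambda$.
So the substitution $\bfz=\bfy+j\bfv_0$ and Fubini's theorem give
\begin{align*}
&\int_{\Tt^2}\int_{\Tt^2}\chi_D(\bfy+j\bfv_0)\chi_D(\bfy+k\bfv_0)\,\dd\bfy\,\dd\bfv_0\\
&\qquad=\int_D\int_{\Tt^2}\chi_D(\bfz+(k-j)\bfv_0)\,\dd\bfv_0\,\dd\bfz=\lambda(D)^2.
\end{align*}
Summing over the pairs, we find that
\begin{equation}\label{eq3.5}
\int_{\Tt^2}\Phi(\bfv_0;\bfh,N)\,\dd\bfv_0=N(N-1)\lambda(D(\bfh))^2.
\end{equation}

Fix $\eps>0$, take $\bfh_m$ from Lemma~\ref{lem31}, and put
\[
N_m=\left\lceil\frac{\eps}{\lambda(D(\bfh_m))}\right\rceil
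\quad\mbox{and}\quad
\Phi_\eps(\bfv_0)=\liminf_{m\to\infty}\Phi(\bfv_0;\bfh_m,N_m).
\]
By \eqref{eq2.2}, we have $\lambda(D(\bfh_m))\to0$, and so $N_m\lambda(D(\bfh_m))\to\eps$.
Hence \eqref{eq3.5} and Fatou's lemma give
\[
\int_{\Tt^2}\Phi_\eps(\bfv_0)\,\dd\bfv_0\le\eps^2.
\]
On the other hand, $N_m\lambda(B(\bfh_m))\ge c\eps$ by \eqref{eq3.1}, while for each fixed bad $\bfv_0$ we have $\lambda(\Delta(\bfh_m))\to0$ by \eqref{eq2.2}.
Hence \eqref{eq3.4} gives
\[
\Phi_\eps(\bfv_0)\ge c\eps
\quad\mbox{if $\bfv_0$ is bad}.
\]
The bad vectors thus lie in the Borel set $\{\Phi_\eps\ge c\eps\}$, which has area at most $\eps/c$.
As $\eps$ is arbitrary, they form a null set.
Note that $\Phi_\eps$ does not involve~$S_0$, so we need neither uniformity nor measurability in the dependence of $S_0$ on~$\bfv_0$.
\end{step}

\begin{step}
It remains to return to geodesics.
The following standard lemma, proved in Section~\ref{sec4}, holds for arbitrary Borel colorings.

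\begin{lemma}\label{lem32}
Let $\bfv$ be a Kronecker direction for which $T$ is ergodic.
Then the half-infinite geodesic with direction $\bfv$ is equidistributed for almost every starting point.
If the boundary of each $\RRRR_i$ has area zero, then this holds for every starting point.
\end{lemma}

The edges of a polygon have area zero, and Theorem~\ref{thm2} follows.
\qed
\end{step}

\section{Proof of Lemmas \ref{lem31} and~\ref{lem32}}\label{sec4}

\begin{proof}[Proof of Lemma~\ref{lem31}]
Let $0<|\bfh|\le1$.
If $\bfy\in D(\bfh)$, then $I(\bfy)\ne I(\bfy+\bfh)$, so the segment from $\bfy$ to $\bfy+\bfh$ meets the boundary of some~$\RRRR_i$.
These boundaries are covered by finitely many curves of finite length.
A curve of length $\ell$ can be cut into at most $1+\ell/|\bfh|$ arcs of length at most~$|\bfh|$, and the points within distance $|\bfh|$ of such an arc lie in a disk of radius~$2|\bfh|$.
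It follows that
\begin{equation}\label{eq4.1}
\lambda(D(\bfh))\le C|\bfh|,
\end{equation}
where $C$ depends only on the colorings.

Let the common edge of the two rectangles in the local repetition color-split neighborhood have length~$L$, and let $\bfe$ be its unit normal pointing from green to red.
For large~$m$, every point of the green rectangle at distance less than $1/m$ from this edge lies in $B(\bfe/m)$.
Thus $\lambda(B(\bfe/m))\ge L/m$.
After discarding finitely many~$m$, we obtain \eqref{eq3.1} with $\bfh_m=\bfe/m$ and $c=L/C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem32}]
Call $P\in X$ \emph{generic} if \eqref{eq2.3} holds for every continuous function $f$ on~$X$.
By Birkhoff's theorem, applied to a countable dense set of such functions, almost every $P$ is generic.

Suppose that the boundaries have area zero, so that $T$ is continuous outside a $\mu$-null set.
Let $P$ be arbitrary, and let $\nu$ be a weak limit point of the measures $\nu_N=N^{-1}\sum_{j=0}^{N-1}\delta_{T^jP}$.
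By the Kronecker--Weyl theorem, $\nu$ projects to $\lambda$ on~$\Tt^2$, and so $\nu\le n\mu$.
For continuous~$f$, the bounded function $f\circ T-f$ is therefore continuous $\nu$-almost everywhere.
Its integral with respect to $\nu_N$ telescopes and tends to zero, so its integral with respect to $\nu$ vanishes.
Thus $\nu$ is $T$-invariant.
Its density with respect to $\mu$ is then invariant too, and ergodicity gives $\nu=\mu$.
By weak compactness, $\nu_N\to\mu$, so in this case every $P$ is generic.

Now let $F$ be continuous on $(\Rr/n\Zz)\times\Tt^2$, and put
\[
f(i,\bfy)=\int_0^1F(i+t,\bfy+t\bfv_0)\,\dd t.
\]
Then $f$ is continuous, and $\int_Xf\,\dd\mu$ is the mean value of~$F$.
The integral of $F$ along the geodesic from $P$ up to time $N$ is $\sum_{j=0}^{N-1}f(T^jP)$.
If $P$ is generic, then the time averages of $F$ therefore tend to its mean value.
Approximating the characteristic function of a box from above and below by continuous functions, we see that the geodesic from $P$ is equidistributed.

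Finally, a starting point $(i+t,\bfy)$ with $0\le t<1$ lies on the geodesic from $(i,\bfy-t\bfv_0)\in X$.
Both assertions follow, the first by Fubini's theorem.
\end{proof}

\section{Curved and measurable barriers}\label{sec5}

In Steps 1--4, the shape of the barriers enters only through \eqref{eq3.1}, and this condition holds far beyond polygons.
Part (i) below contains the result on piecewise smooth barriers in \cite[Theorem~5]{BCY}, without its conditions on curvature and higher derivatives.
Part (ii) contains Theorem~\ref{thm1}.

\begin{theorem}\label{thm3}
Let $\MMM$ be an $n$-cube $3$-manifold with barriers that satisfies one of the following conditions:

\emph{(i)}
The boundaries of the sets $\RRRR_i$ are covered by finitely many curves of finite length.
Furthermore, there is an open square $W\subset\Tt^2$ in which the $n$ colorings agree almost everywhere and both colors have positive area.

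\emph{(ii)}
All the faces carry the same Borel coloring, with green part of positive area.

Then for almost every $(\alpha_1,\alpha_2)\in\Rr^2$, the half-infinite geodesic with direction $(1,\alpha_1,\alpha_2)$ is equidistributed for almost every starting point.
This holds for every starting point if the boundaries of the sets $\RRRR_i$ have area zero, as they always do in case~\emph{(i)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem32}, it suffices to show that $T$ is ergodic for almost every~$\bfv_0$.

Suppose first that (ii) holds and the red part has area zero.
Then $T$ agrees almost everywhere with the map $(i,\bfy)\mapsto(i+1,\bfy+\bfv_0)$.
In a Kronecker direction this map is ergodic, since it permutes the faces cyclically and its $n$-th power is ergodic on each of them.

In all the other cases we have a square $W$ as in~(i), since in case (ii) we can take $W=(0,1)^2$.
We verify \eqref{eq3.1}.
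View $W$ and its subsets as lying in~$\Rr^2$, and let
\[
A(\bfw)=\{\bfy\in W\cap\GGGG:\bfy+\bfw\in W\cap\RRRR\}.
\]
The integral of $\lambda(A(\bfw))$ over $\bfw\in\Rr^2$ equals $\lambda(W\cap\GGGG)\lambda(W\cap\RRRR)>0$, so we can fix $\bfw$ with $a=\lambda(A(\bfw))>0$.
Let $m$ be a positive integer.
Since $W$ is convex, for almost every $\bfy\in A(\bfw)$ the points $\bfy+k\bfw/m$, $k=0,\ldots,m$, all lie in $\GGGG\cup\RRRR$.
The first is in $\GGGG$ and the last is in~$\RRRR$, so one of the first $m$ lies in $B(\bfw/m)$.
Thus $m$ translates of $B(\bfw/m)$ cover almost all of $A(\bfw)$, and
\begin{equation}\label{eq5.1}
\lambda(B(\bfw/m))\ge\frac{a}{m}>0.
\end{equation}

In case~(i), the proof of \eqref{eq4.1} applies unchanged.
Together with \eqref{eq5.1}, it gives \eqref{eq3.1} for $\bfh_m=\bfw/m$ and all large~$m$.

In case~(ii), we have $B(\bfh)=\GGGG\setminus(\GGGG-\bfh)$, while $D(\bfh)$ is the symmetric difference of $\GGGG$ and $\GGGG-\bfh$.
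As $\GGGG$ and $\GGGG-\bfh$ have equal area, it follows that $\lambda(D(\bfh))=2\lambda(B(\bfh))$.
So \eqref{eq5.1} gives \eqref{eq3.1} with $\bfh_m=\bfw/m$ and $c=1/2$.

In both cases, Steps 2--4 of Section~\ref{sec3} complete the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCY}
J. Beck, W.W.L. Chen, Y. Yang.
Uniformity in cube-covering systems.
arXiv:2107.02289.

\bibitem{BCY2}
J. Beck, W.W.L. Chen, Y. Yang.
Uniformity of geodesic flow in non-integrable $3$-manifolds.
arXiv:2403.19958.

\bibitem{CC}
N. Chevallier, J.-P. Conze.
Ergodicity of cocycles over $2$-dimensional rotations.
arXiv:2501.15905.

\bibitem{FL}
K. Fr\c{a}czek, M. Lema\'nczyk.
Ratner's property and mild mixing for special flows over two-dimensional rotations.
\textit{J. Mod. Dyn.} \textbf{4} (2010), 609--635.

\bibitem{furstenberg}
H. Furstenberg.
Strict ergodicity and transformation of the torus.
\textit{Amer. J. Math.} \textbf{83} (1961), 573--601.

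\bibitem{rychlik}
M.R. Rychlik.
The Wiener lemma and cocycles.
\textit{Proc. Amer. Math. Soc.} \textbf{104} (1988), no.~3.

\bibitem{veech69}
W.A. Veech.
Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod~$2$.
\textit{Trans. Amer. Math. Soc.} \textbf{140} (1969), 1--33.

\end{thebibliography}

\end{document}
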